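# A short proof that the validities of all decidable theories are Π₃-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschfeldt, Towsner and Weinstein answered a 1960 question of Vaught by showing that the set of schemata valid in every decidable theory is Π₃-complete. Their proof rests on the Hanf–Peretyat'kin theorem on finite axiomatizability. We replace that theorem by one explicit sentence about rows, columns and rays in the plane. Beyond basic logic and computability, we use only the fact that register machines recognize all c.e. sets.

## 1. Introduction

Let $S$ be the first-order language with countably many relation letters of each arity, and without identity, constants or function symbols. A *theory* is a consistent, deductively closed set of sentences in an effective first-order language, which may have identity and function symbols.

An *instance* $\varphi^I$ of an $S$-sentence $\varphi$ is obtained by a substitution $I$ that replaces each $n$-ary letter by a formula with $n$ free variables. Let $\mathsf V(T)$ be the set of $S$-sentences all of whose instances in the language of $T$ belong to $T$, and put
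$$\mathsf V_{\rm dec}=\bigcap\{\mathsf V(T): T\text{ is a decidable theory}\}.$$
Restricting to complete decidable theories gives the same set, since Lindenbaum's construction is effective for decidable theories.

**Theorem 1** (Hirschfeldt–Towsner–Weinstein [6]). *The set $\mathsf V_{\rm dec}$ is $\Pi_3$-complete under many-one reductions.*

### Previous work

Vaught [14] asked for the arithmetical complexity of $\mathsf V_{\rm dec}$. Cobham showed that it is $\Pi_3$ (see [6]), and Hanf [4] showed that it is not $\Pi_1$.

The hardness proof in [6] combines an index-set theorem of Gasarch and Martin [3] with the Hanf–Peretyat'kin theorem. The latter says that from any computably axiomatized theory one can effectively find a finitely axiomatized theory with a computably isomorphic Lindenbaum algebra. Hanf conjectured this and proved a weaker form in [4], and he sketched a proof in [5]. The full proof is in Peretyat'kin's monograph [10].

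Finite axiomatizability is the real difficulty: with infinitely many axioms, the corresponding coding is easy (see [9, §4] and [11]). I know of no earlier proof of Theorem 1 that avoids theorems of Hanf–Peretyat'kin type.

### What is new

Call sets $A_0,A_1$ *separable* if some computable set contains $A_0$ and is disjoint from $A_1$. The contribution of this paper is a direct, elementary proof of the following statement.

**Proposition 2.** *From indices of c.e. sets $A_0,A_1$ one can compute a sentence $\theta$, in a finite language with identity, such that:*

*(a) if $\theta$ belongs to a decidable theory, then $A_0,A_1$ are separable;*

*(b) if $A_0,A_1$ are separable, then $\theta$ has a model whose complete theory is decidable.*

We do not analyze the completions of $\theta$ or its Lindenbaum algebra. We exhibit one model and decide its theory.

The idea is to split a machine step $x\mapsto y$ into two halves. Column $x$ passes the machine's state to row $y$ on the graph of the step. Row $y$ then passes it to column $y$ on the diagonal. The graph and the diagonal have different slopes, so a finite pattern that sees both reveals its own position and can be checked directly. To decide the other patterns, we add to the model *all* planes in which the graph or the diagonal is missing.

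Sections 2 and 3 prove Proposition 2. Section 4 deduces Theorem 1, including the upper bound and the index-set fact needed. Section 5, which is independent, gives a short proof of the other principal result of [6], on individual decidable theories.

Several ingredients are borrowed. The coding of machines follows Minsky [8] and Conway [2]. The use of rows, columns and a diagonal is in the tradition of Kahr, Moore and Wang [7]. Reducing a theory to its local patterns is an idea of Hanf [4]; the easy case that we need is proved below.

## 2. The sentence

### The machine

A register program has finitely many states and finitely many registers holding natural numbers. Each nonterminal state carries one instruction of one of two forms:

- add 1 to register $j$ and go to $q'$;
- if register $j$ is positive, subtract 1 and go to $q'$; otherwise go to $q''$.

From an index of a c.e. set one can compute a program that, started with $n$ in the first register and 0 in the others, halts exactly when $n$ is in the set [8].

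Put such programs for $A_0$ and $A_1$ side by side, each preceded by instructions that empty all registers but the first. We obtain a program with two start states $0,1$ and a separate halting state $h$. Started in state $b\in\{0,1\}$, it halts exactly when the initial content of the first register is in $A_b$.

Store the registers as the exponents of primes $2=p_1<\dots<p_k$ in a positive integer $x$. A *configuration* is a pair $(q,x)$, where $q$ is a state and $x\ge1$. Fix a prime $c>p_k$, and multiply $x$ by an extra factor $c$ at each step. This does not affect the registers. The program becomes a finite list of *rules*
$$(q_i,x)\longrightarrow(q_i',\lambda_i x)\qquad\text{for }x\in a_i+d_i\mathbb N,$$
with the following parameters, where $p$ is the prime of the register concerned.

| Action | $a_i$ | $d_i$ | $\lambda_i$ |
|---|---|---|---|
| add 1 | $1$ | $1$ | $cp$ |
| subtract 1 | $p$ | $p$ | $c/p$ |
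| find the register empty | $1,\dots,p-1$ (one rule each) | $p$ | $c$ |

**Every $\lambda_i$ is greater than 1.** The pairs $(x,\lambda_i x)$ of rule $i$ form the ray $u_i+\mathbb Nv_i$, where $u_i=(a_i,\lambda_ia_i)$ and $v_i=(d_i,\lambda_id_i)$ are integer vectors.

Let $K_b$ be the set of $x\ge1$ such that the run from $(b,x)$ halts. Then $x\in K_b$ iff $\nu(x)\in A_b$, where $\nu(x)$ is the exponent of 2 in $x$. Hence $K_0,K_1$ are separable iff $A_0,A_1$ are: pull a separator back along $n\mapsto2^n$ or along $\nu$.

### The axioms

The language has four unary function symbols. It also has unary predicates $X_q,Y_q$ for each state $q$, a unary predicate $G_i$ for each rule $i$, and a unary predicate $D$. The sentence $\theta$ is the conjunction of the following axioms, with free variables universally quantified.

**(A0)** The four functions are two commuting permutations and their inverses.

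Thus $\mathbb Z^2$ acts on every model, and for each $w\in\mathbb Z^2$ we have a term $z+w$.

**(A1)** The $X_q$ are constant on columns, the $Y_q$ are constant on rows, and the $G_i$ and $D$ propagate along rays:
$$X_q(z)\leftrightarrow X_q(z+(0,1)),\qquad Y_q(z)\leftrightarrow Y_q(z+(1,0)),$$
$$G_i(z)\to G_i(z+v_i),\qquad D(z)\to D(z+(1,1)).$$

**(A2)** For each rule $i$,
$$G_i(z)\wedge X_{q_i}(z)\to Y_{q_i'}(z).$$

**(A3)**
$$D(z)\to\Big[\bigwedge_q\big(Y_q(z)\to X_q(z)\big)\ \wedge\ \neg Y_h(z)\ \wedge\ \big(X_0(z)\vee X_1(z)\big)\Big].$$

**(A4)** There is an origin: $\exists z\,O(z)$, where $O(z)$ abbreviates
$$D(z+(1,1))\wedge\bigwedge_iG_i(z+u_i).$$

### Proof of Proposition 2(a)

Take any model of $\theta$ and any element $o$ satisfying $O$. Write $[x,y]$ for $o+(x,y)$. By (A1), $D$ holds at $[x,x]$ for all $x\ge1$, and $G_i$ holds at $[x,\lambda_ix]$ for all $x\in a_i+d_i\mathbb N$.

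Suppose that $X_q$ holds at $[x,x]$ and that $(q,x)\to(q',y)$ is a step. Then $X_q$ holds at $[x,y]$, so $Y_{q'}$ holds there by (A2). Hence $Y_{q'}$ holds at $[y,y]$. By (A3), $q'\ne h$ and $X_{q'}$ holds at $[y,y]$.

By induction, if $X_b$ holds at $[x,x]$, where $b\in\{0,1\}$, then $x\notin K_b$. Also, by (A3), one of $X_0,X_1$ holds at $[x,x]$. So the sentences
$$\sigma_x:\quad\exists z\,\big(O(z)\wedge X_1(z+(x,x))\big)$$
satisfy $\theta\models\sigma_x$ for $x\in K_0$, and $\theta\models\neg\sigma_x$ for $x\in K_1$. If $T$ is a decidable theory containing $\theta$, the computable set $\{x\ge1:\sigma_x\in T\}$ therefore separates $K_0$ from $K_1$. ∎

## 3. A model with a decidable theory

We now prove Proposition 2(b). Let $C$ be a computable set of positive integers that contains $K_0$ and is disjoint from $K_1$.

Let $\Gamma$ be the set of configurations reachable, in zero or more steps, from some $(1,x)$ with $x\in C$ or some $(0,x)$ with $x\notin C$. No member of $\Gamma$ has state $h$. The set $\Gamma$ is computable because every step increases the integer: to test $(q,y)$, follow the runs with starting value $x\le y$ for $y$ steps.

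A *plane* is a structure on $\mathbb Z^2$, with the usual translations, that satisfies (A1)–(A3). It need not satisfy (A4). The *main plane* is given by
$$X_q=\{(x,y):(q,x)\in\Gamma\},\qquad Y_q=\{(x,y):(q,y)\in\Gamma\},$$
$$G_i=u_i+\mathbb Nv_i,\qquad D=\{(x,x):x\ge1\}.$$
It is computable and clearly satisfies (A1) and (A4). It satisfies (A2) because $\Gamma$ is closed under steps. It satisfies (A3) because $\Gamma$ avoids $h$ and contains $(0,x)$ or $(1,x)$ for each $x\ge1$.

Call a plane *degenerate* if $D$ is empty or all the $G_i$ are empty. Define $M$ as follows.

> $M$ is the disjoint union of $\aleph_0$ copies of the main plane and $\aleph_0$ copies of every degenerate plane.

Axioms (A0)–(A3) are universal statements in one variable that hold in every summand, and the main plane supplies (A4). So $M\models\theta$. It remains to decide $\mathrm{Th}(M)$.

A *pattern* $\pi(z)$ is a finite conjunction of literals $P(z+w)$ or $\neg P(z+w)$, where $P$ is one of the unary predicates and $w\in\mathbb Z^2$. We call the vectors $w$ its *offsets*.

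**Lemma 3.** *It is decidable whether a given pattern is realized in $M$.*

*Proof.* First suppose that $\pi$ contains positive literals $D(z+w)$ and $G_i(z+w')$. Then it can be realized only in a copy of the main plane. There $z+w$ must lie on the line $y=x$, and $z+w'$ on the line $y=\lambda_ix$. As $\lambda_i\ne1$, this leaves at most one $z\in\mathbb Z^2$. Compute it and test $\pi(z)$.

Otherwise we are in one of two cases.

1. There is no positive $D$-literal in $\pi$. Call the predicates $Y_q$ *large*.
2. There is a positive $D$-literal, but no positive $G_i$-literal for any $i$. Call the predicates $X_q$ *large*.

In either case, call all the other predicates *small*. Define a structure $M_\pi$ on $\mathbb Z^2$ as follows.

- A small predicate $P$ is the least set obeying (A1) that contains each $w$ for which $P(z+w)$ is a conjunct of $\pi$. This is a finite union of rows, columns or rays.
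- A large predicate $P$ is the greatest set obeying (A1) that omits each $w$ for which $\neg P(z+w)$ is a conjunct of $\pi$. This is the complement of a finite union of rows or columns.

In case 1, $D$ is empty, so (A3) is vacuous. In case 2, all the $G_i$ are empty, so (A2) is vacuous. We claim that
$$\pi\text{ is realized in }M\iff M_\pi\text{ satisfies }\pi(0),\ \text{(A2) and (A3)}.\tag{$*$}$$

If the right side holds, then $M_\pi$ is a degenerate plane, and so it is a summand of $M$.

Conversely, suppose that $\pi$ is realized in some plane. Translate that plane so that $\pi(0)$ holds. Passing from it to $M_\pi$ shrinks the small predicates and enlarges the large ones. The literals used to define $M_\pi$ hold by construction, and the other literals of $\pi(0)$ are preserved by this change. In case 1, (A2) is preserved because the $G_i$ and $X_q$ shrink while the $Y_q$ grow. In case 2, (A3) is preserved because $D$ and the $Y_q$ shrink while the $X_q$ grow. This proves $(*)$.

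Finally, the right side of $(*)$ is a finite check. Away from the rows and columns through the offsets of $\pi$, each $X_q$ and $Y_q$ is true if large and false if small, so (A2) and (A3) hold there. They also hold away from the finitely many rays that make up $D$ and the $G_i$. These rays are neither horizontal nor vertical, so they meet those rows and columns in finitely many points. We can list these points and test them, and we can test $\pi(0)$. ∎

**Lemma 4.** *The theory of $M$ is decidable.*

*Proof.* We eliminate quantifiers effectively, allowing the constants "true" and "false". In $M$ every term reduces to the form $y+w$, with $y$ a variable. It suffices to treat $\exists z\,\alpha$, where $\alpha$ is a conjunction of literals that all involve $z$.

An equation $z+w=z+w'$ holds iff $w=w'$, so such equations and their negations can be evaluated. If $\alpha$ has a conjunct $z+w=y+w'$ with $y$ another variable, substitute $y+(w'-w)$ for $z$ and drop the quantifier.

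Otherwise $\alpha$ consists of a pattern $\pi(z)$ and inequations $z+w\ne y+w'$. Every summand of $M$ is repeated infinitely often. So if $\pi$ is realized at all, it is realized in a summand containing none of the values of the other variables, and there the inequations hold automatically. Thus $\exists z\,\alpha$ is equivalent to $\exists z\,\pi(z)$, whose truth value is computed by Lemma 3.

This procedure reduces every sentence to a truth value. ∎

Proposition 2 is proved.

## 4. Proof of Theorem 1

Let $(\Phi_i)$ be the standard enumeration of the partial computable functions, and identify pairs of numbers with their codes. The next lemma is classical (see [9, §4]). We include a short proof in the style of Shoenfield [11].

**Lemma 5.** *Let $E$ be a $\Sigma_3$ set. From $e$ one can compute indices of c.e. sets $A_0,A_1$ that are separable iff $e\in E$.*

*Proof.* Write $e\in E\iff\exists j\,\forall r\,\exists t\,B(e,j,r,t)$, with $B$ computable. Define a partial computable function $\psi(i,s)$ by waiting for one of two events:

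1. $\Phi_i(i,r)$ converges for all $r\le s$;
2. for some $j\le i$, every $r\le s$ has a witness $t$ with $B(e,j,r,t)$.

If event 1 is seen first, output a bit different from $\Phi_i(i,s)$. If event 2 is seen first, output 0. Put $A_b=\psi^{-1}(b)$. These sets are separable iff $\psi$ has a total computable extension.

For each $i$, the domain of $\psi(i,\cdot)$ is an initial segment of $\mathbb N$, so it is finite or all of $\mathbb N$. If $e\in E$ with witness $j$, it is all of $\mathbb N$ for every $i\ge j$. Then the domain of $\psi$ is computable, and we can extend $\psi$ by 0.

If $e\notin E$ and $\Phi_i$ is total, then for large $s$ event 1 occurs and event 2 does not. So $\psi(i,s)$ is defined and differs from $\Phi_i(i,s)$. Thus no total $\Phi_i$ extends $\psi$. ∎

**Hardness.** Given $E$ and $e$, compute $A_0,A_1$ by Lemma 5 and then $\theta$ by Proposition 2.

As in [6], we pass to the language $S$ by the usual translation $\sigma\mapsto\sigma^*$, which replaces functions by their graphs and identity by a binary letter $\approx$. Let $\chi$ say that $\approx$ is a congruence for all the letters used, and that the graphs are total and single-valued modulo $\approx$. A model of $\chi$ satisfies $\sigma^*$ iff its quotient by $\approx$ satisfies $\sigma$. Put $\varphi=\chi\wedge\theta^*$. We show that
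$$e\in E\iff\neg\varphi\notin\mathsf V_{\rm dec}.$$

If $e\in E$, then $\theta$ has a model $M$ with decidable theory. Substituting the identity, graphs and predicates of $M$ for the letters gives an instance of $\varphi$ true in $M$. So $\neg\varphi\notin\mathsf V(\mathrm{Th}(M))$.

Conversely, suppose that $T$ is decidable and $\neg\varphi^I\notin T$. Then $T+\varphi^I$ has models. Each of them defines, through $I$, a model of $\varphi$, whose quotient is a model of $\theta$. The set of sentences true in all these quotients is
$$\{\sigma:(\varphi\to\sigma^*)^I\in T\}.$$
This is a decidable theory containing $\theta$. By Proposition 2(a) and Lemma 5, $e\in E$.

Hence the complement of every $\Sigma_3$ set is many-one reducible to $\mathsf V_{\rm dec}$.

**Upper bound.** An $S$-sentence $\varphi$ lies outside $\mathsf V_{\rm dec}$ iff some decidable theory in the finite vocabulary of $\varphi$ omits $\varphi$. Indeed, a renamed copy of such a theory witnesses $\varphi\notin\mathsf V_{\rm dec}$. Conversely, if $T$ is decidable and $\varphi^I\notin T$, then $\{\sigma:\sigma^I\in T\}$ is such a theory.

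So $\varphi\notin\mathsf V_{\rm dec}$ iff there is an $i$ such that $\Phi_i$ is total and decides a deductively closed set of sentences in that vocabulary which omits $\varphi$. The condition on $i$ is $\Pi_2$. Hence $\mathsf V_{\rm dec}$ is $\Pi_3$, and Theorem 1 is proved. ∎

## 5. Individual decidable theories

The other principal result of [6] is the following dichotomy. Its first half is proved there for Turing reductions, using the fact that the only c.e. PA degree is $\mathbf 0'$. The proof below avoids that fact and gives many-one completeness. It combines the classical argument for Trakhtenbrot's inseparability theorem [13], using the Aanderaa–Börger description of register programs (see [1]), with a standard use of the recursion theorem (see [12]).

We use the Engeler–Ryll-Nardzewski–Svenonius theorem: a complete theory with infinite models, in a countable language with identity, is $\aleph_0$-categorical iff it has finitely many $n$-types for each $n$.

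**Theorem 6.** *Let $T$ be a complete decidable theory with infinite models, in a language with identity.*

*(a) If $T$ is not $\aleph_0$-categorical, then $\mathsf V(T)$ is $\Pi_1$-complete under many-one reductions.*

*(b) If $T$ is $\aleph_0$-categorical, then $\mathsf V(T)$ is Turing equivalent to the function $\mathrm{RN}_T(n)$ that counts its $n$-types.*

*Proof.* (a) The set $\mathsf V(T)$ is $\Pi_1$ by its definition.

Consider a register program $P$, started on empty registers, with terminal states "accept" and "reject". Let $\eta_P$ be the conjunction of the $S$-sentences
$$\exists x\,\big(Z(x)\wedge R_{\rm start}(x,\dots,x)\big),\qquad\forall x\,\exists y\,N(x,y),\qquad\forall\bar x\,\neg R_{\rm reject}(\bar x)$$
and the universal closures of the following clauses. An addition instruction at $q$ contributes
$$R_q(\bar x)\wedge N(x_j,y)\to R_{q'}(\bar x[j:=y]).$$
A subtraction instruction at $q$ contributes
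$$R_q(\bar x)\wedge N(y,x_j)\to R_{q'}(\bar x[j:=y]),\qquad R_q(\bar x)\wedge Z(x_j)\to R_{q''}(\bar x).$$

*If $P$ rejects, then $\eta_P$ has no model.* In a model we could choose an $N$-chain $a_0,a_1,\dots$ starting at a witness of the first conjunct. Representing $n$ by $a_n$ and following the run would give a tuple in $R_{\rm reject}$.

*If $P$ accepts, then $\eta_P$ has a finite model.* Take $m$ larger than all register values in the run. On $\{0,\dots,m\}$, let $Z=\{0\}$, let $N$ be the graph of $n\mapsto\min(n+1,m)$, and let $R_q$ consist of the register tuples with which the run visits $q$.

Fix $k$ such that $T$ has infinitely many $k$-types. For an $S$-sentence $\eta$, form $\eta^{(k)}$ by replacing each variable by a $k$-tuple of variables and each $n$-ary letter by a new $kn$-ary letter. The set
$$W=\{\eta:\neg\eta^{(k)}\notin\mathsf V(T)\}$$
is c.e., and all its members are satisfiable.

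Moreover, $W$ contains every $\eta$ that has a finite model $F$. To see this, let $A\models T$. Since $T$ is complete and has infinitely many $k$-types, there is a surjection $A^k\to F$ whose fibres are definable without parameters. Pull the relations of $F$ back along it. The resulting relations are definable, and they satisfy $\eta^{(k)}$ because $\eta$ does not contain identity.

Now let $K$ be any c.e. set. By the recursion theorem we can compute from $n$ a program $P_n$ that waits for $n$ to enter $K$ or for $\eta_{P_n}$ to enter $W$. It accepts if it sees the former first, and rejects if it sees the latter first.

The program never rejects, since $W$ would then contain an unsatisfiable sentence. So if $n\in K$, it accepts, and $\eta_{P_n}\in W$. If $n\notin K$, then $\eta_{P_n}\notin W$, since otherwise it would reject. Thus $n\notin K$ iff $\neg\eta_{P_n}^{(k)}\in\mathsf V(T)$.

(b) For completeness we recall the argument of [6]. Up to equivalence in $T$ there are $2^{\mathrm{RN}_T(n)}$ formulas in $n$ variables. For distinct $n$-ary letters $U_1,\dots,U_m$, the sentence
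$$\bigvee_{1\le i<j\le m}\forall\bar y\,\big(U_i(\bar y)\leftrightarrow U_j(\bar y)\big)$$
therefore belongs to $\mathsf V(T)$ iff $m>2^{\mathrm{RN}_T(n)}$. So $\mathsf V(T)$ computes $\mathrm{RN}_T$.

Conversely, given $\mathrm{RN}_T(n)$, we can search for a full list of inequivalent formulas in $n$ variables. Membership in $\mathsf V(T)$ then reduces to testing finitely many instances. ∎
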